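\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{keyprop}{Key Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
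\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Schpec}{Schpec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{On traces of test ideals and tame ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Carvajal-Rojas and Fayolle that characterizes tame ramification over centers of $F$-purity through traces of test ideals. The trace of a test ideal has a universal property, and evaluating it at two ideals gives both the transformation rule and its converse. In height one, a comparison of two fractional ideals takes the place of the ramification divisor.
\end{abstract}
\maketitle

\section{Introduction}

Prime ideals always lift along finite extensions. Those that are stable under a Frobenius splitting, Schwede's centers of $F$-purity \cite{Sch10}, need not lift to primes of the same kind. For instance, there is a split double cover of the affine line over $\F_2$ in which the only point above a center is not a center \cite[Example 2]{Spe}. Carvajal-Rojas and Fayolle \cite{CF} explained this by a notion of tame ramification defined through the trace, and they showed that traces of test ideals detect it. Their proof comes at the end of a general theory of ramification and Cartier cores. How much of that theory does the theorem need?

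We show that it needs very little beyond the definitions. The mechanism can be stated right away, in terms that are recalled below.

\begin{keyprop}[Preview of Proposition~\ref{prop.key}]
The trace of the test ideal along a center $\q$ is the smallest compatible ideal whose transpose is not contained in $\q$.
\end{keyprop}

\begin{convention}
Rings are noetherian $F$-finite $\F_p$-algebras, and $q=p^e$ with $e\geq1$. A \emph{Cartier pair} $(R,\phi)$ is a ring with an additive map $\phi\colon R\to R$ such that $\phi(r^qx)=r\phi(x)$, that is, with an element of $\Hom_R(F^e_*R,R)$. Such a map sends ideals to ideals. A \emph{$\phi$-ideal}, or compatible ideal, is an ideal $\fa$ with $\phi(\fa)\subset\fa$. A \emph{center} (of $F$-purity) is a prime $\phi$-ideal that does not contain $\phi(R)$. The set of centers is $\Schpec(R,\phi)$.
\end{convention}

The \emph{test ideal} $\tau_\p=\tau_\p(R,\phi)$ along a center $\p$ is the smallest $\phi$-ideal not contained in $\p$. The statement of the theorem presupposes its existence, for which see \cite[\S4]{Smo} and \cite{Tak}. If $\phi$ is surjective, there are only finitely many $\phi$-ideals (\cite[Corollary 5.10]{Sch09}, \cite{KM}), and one just intersects those not contained in $\p$. We use nothing about $\tau_\p$ except its definition.

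Given a finite ring map $R\to S$ and $T\in\Hom_R(S,R)$, the \emph{transpose} of an ideal $\fa\subset R$ is the ideal
\[
\fa^T\coloneqq\{s\in S\mid T(sS)\subset\fa\}.
\]
Following \cite{CF}, we say that $S/R$ is \emph{tamely $T$-ramified} over a prime $\p$ if $\p^T=\sqrt{\p S}$. We drop $T$ from the terminology when it is the field trace. The theorem concerns the following situation.

\begin{setting}\label{set.normal}
Let $R\subset S$ be a finite extension of normal domains with fraction fields $K\subset L$, and let $f\colon\Spec S\to\Spec R$ be the induced map. Let $(R,\phi)$ and $(S,\psi)$ be Cartier pairs such that $\phi$ is surjective and $\psi$ extends $\phi$. Write $\Tr=\Tr_{L/K}$, which maps $S$ into $R$ because $R$ is normal. The extension is \emph{fibered} if $\Schpec(S,\psi)=f^{-1}\Schpec(R,\phi)$.
\end{setting}

\begin{mainthm}[{\cite{CF}; Corollaries~\ref{cor.main} and~\ref{cor.galois} below}]
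In Setting~\ref{set.normal}, the following are equivalent:
\begin{enumerate}
\item $S/R$ is tamely ramified over every $\p\in\Schpec(R,\phi)$.
\item The extension is fibered and $\Tr(\tau_\q(S,\psi))=\tau_{\q\cap R}(R,\phi)$ for every $\q\in\Schpec(S,\psi)$.
\item The extension is fibered and the same equality holds for every $\q\in\Schpec(S,\psi)$ of height at least $2$.
\end{enumerate}
They imply $\Tr(S)=R$. Conversely, if $L/K$ is Galois and $\Tr(S)=R$, then $S/R$ is tamely ramified over every prime of $R$.
\end{mainthm}

\subsection{Some history}
Schwede and Tucker \cite{ST} proved that $L/K$ is separable, that $\Tr\circ\psi=\phi\circ\Tr$, and that the transformation rule holds for $\q=0$. Speyer \cite{Spe} used the same commutation to lift centers when $p>[L:K]$. Carvajal-Rojas and St\"abler \cite{CS} treated transformation rules as formal consequences of duality, a point of view that we adopt. Their Theorem 5.12 gives (a)$\Rightarrow$(b). The full statement is due to Carvajal-Rojas and Fayolle, and theirs is the only proof of it that we know.

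That proof has several ingredients. The inclusion $\Tr(\tau_\q)\subset\tau_{\q\cap R}$ is obtained with test elements \cite[Lemma 6.11]{CF}. The ideal $\p^{\Tr}$ is controlled through its associated primes, the maps induced on residue fields, and Cartier cores \cite[\S\S3, 4, 6]{CF}. Height one is settled by the formula $\Delta_\psi=f^*\Delta_\phi-\mathrm{Ram}_f$ for the associated boundaries, together with the characterization of classical tameness by the coefficients of $\mathrm{Ram}_f$. Surjectivity of the trace comes from pure $F$-regularity along the maximal centers.

We use none of these ingredients. What we take from \cite{CF} is the definitions, the properties of transposes in Lemma~\ref{lem.transpose}, and two short computations from the proof of their Proposition 6.12. All of this is proved again and credited where it appears. The changes are that one of those computations is run for an arbitrary compatible ideal, which makes test elements unnecessary, and that height one and the statements on the trace are handled directly.

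\subsection{Overview of the paper}
Section~\ref{sec.trace} reproves the commutation with the trace. Section~\ref{sec.transposes} contains the Key Proposition, and Section~\ref{sec.normal} deduces the Main Theorem. Apart from the existence of test ideals, the only inputs are textbook field theory and commutative algebra, as in \cite{AM}.

The rest of the paper is not needed for that proof. In \S\ref{subsec.fibered} we check that our definition of a fibered extension agrees with the others allowed in \cite{CF}. In Section~\ref{sec.general} we prove the version for arbitrary rings and maps $T$, which is \cite[Corollary 6.14]{CF}. One implication there uses that the minimal primes of $\p S$ lie over $\p$. This is automatic in Setting~\ref{set.normal} and is taken for granted in \cite[\S3]{CF}. Example~\ref{ex.goingdown} shows that it cannot be omitted.

\section{Separability and Traces}\label{sec.trace}

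This preliminary section records the one fact about the field trace on which the argument rests. The statement is from \cite{ST}, and the computation follows \cite[Lemma 7]{Spe}. We extend $\phi$ to $K$ by $\phi(a/b^q)=\phi(a)/b$, and $\psi$ to $L$ likewise.

\begin{lemma}\label{lem.trace}
In Setting~\ref{set.normal}, $L/K$ is separable, so that $\Tr\neq0$, and $\Tr\circ\psi=\phi\circ\Tr$ on $L$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be a $K$-basis of $L$. If $\sum a_ix_i^q=0$ with $a_i\in K$, then multiplying by $c\in K$ and applying $\psi$ gives $\sum\phi(ca_i)x_i=0$. Thus $\phi(Ka_i)=0$, and so $a_i=0$, for all $i$. Hence the $x_i^q$ also form a basis. In particular $L=KL^q$, which for a finite extension means separability.

The trace is then a sum of field embeddings, so it commutes with $q$-th powers. For $a\in K$ and $x\in L$ we get
\[
\Tr(\psi(ax^q))=\phi(a)\Tr(x)=\phi(a\Tr(x)^q)=\phi(\Tr(ax^q)).
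\]
The elements $ax^q$ generate $L$ additively.
\end{proof}

\section{Transposed Ideals and Test Ideals}\label{sec.transposes}

No normality is assumed in this section. Sums and intersections of $\phi$-ideals are clearly $\phi$-ideals. We need two more standard facts; cf.\ \cite[\S1.2]{BK}.

\begin{lemma}\label{lem.standard}
Let $(R,\phi)$ be a Cartier pair and $\fa$ a $\phi$-ideal.
\begin{enumerate}
\item The minimal primes of $\fa$, and hence $\sqrt{\fa}$, are $\phi$-ideals.
\item If $\phi$ is surjective, then $\fa$ is radical.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimal prime of $\fa$ has the form $\fa:x$, and $x\phi(\fa:x)=\phi(x^q(\fa:x))\subset\fa$. For (b), if $r^q\in\fa$ then $r\in r\phi(R)=\phi(r^qR)\subset\fa$.
\end{proof}

\begin{definition}\label{def.transposition}
A \emph{transposition} between Cartier pairs $(R,\phi)$ and $(S,\psi)$ consists of a finite ring map $R\to S$ and a map $T\in\Hom_R(S,R)$ with $T\circ\psi=\phi\circ T$.\footnote{In \cite{CF} one also asks that $R\to S$ have nilpotent kernel and that $T$ be non-degenerate. We use neither condition.}
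\end{definition}

By Lemma~\ref{lem.trace}, Setting~\ref{set.normal} gives a transposition with $T=\Tr$. For any transposition and any ideals $\fa\subset R$ and $\fb\subset S$, the definition of $\fa^T$ shows that
\begin{equation}\label{eq.adjunction}
\fa S\subset\fa^T,\qquad\text{and}\qquad T(\fb)\subset\fa\iff\fb\subset\fa^T.
\end{equation}

\begin{lemma}[{cf.\ \cite[Proposition 6.9]{CF}}]\label{lem.transpose}
If $\fb$ is a $\psi$-ideal, then $T(\fb)$ is a $\phi$-ideal. If $\fa$ is a $\phi$-ideal, then $\fa^T$ is a $\psi$-ideal.
\end{lemma}

\begin{proof}
We have $\phi(T(\fb))=T(\psi(\fb))\subset T(\fb)$. Also $T(\psi(\fa^T))=\phi(T(\fa^T))\subset\phi(\fa)\subset\fa$, so the ideal $\psi(\fa^T)$ lies in $\fa^T$.
\end{proof}

\begin{proposition}[Universal property]\label{prop.key}
Consider a transposition and a center $\q$ of $(S,\psi)$. For every $\phi$-ideal $\fa$,
\begin{equation}\label{eq.key}
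T(\tau_\q)\subset\fa\iff\fa^T\not\subset\q.
\end{equation}
Consequently, if $\q$ lies over a center $\p$ of $(R,\phi)$, then
\begin{equation}\label{eq.rule}
T(\tau_\q)=\tau_\p\iff\p^T\subset\q.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq.adjunction}, the left side of \eqref{eq.key} says that $\tau_\q\subset\fa^T$. Since $\fa^T$ is a $\psi$-ideal, this holds exactly when $\fa^T\not\subset\q$.

Take $\fa=\tau_\p$. Then $\fa^T$ contains $\tau_\p S$, which is not inside $\q$, so $T(\tau_\q)\subset\tau_\p$. As $T(\tau_\q)$ is a $\phi$-ideal, equality holds exactly when $T(\tau_\q)\not\subset\p$. Now take $\fa=\p$.
\end{proof}

The case $\fa=\p$ of \eqref{eq.key} appears in the proof of \cite[Proposition 6.12]{CF}. The case $\fa=\tau_\p$ is what replaces test elements.

\section{Covers of Normal Domains}\label{sec.normal}

We now work in Setting~\ref{set.normal}. The map $\psi$ is surjective, since its image is an ideal containing $1$. So, for both pairs, the centers are just the compatible primes. By going-down and incomparability, the primes over $\p\in\Spec R$ are the minimal primes of $\p S$, and they have the same height as $\p$. This lets us restate both notions in the Main Theorem.

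\begin{lemma}\label{lem.restate}
\leavevmode
\begin{enumerate}
\item The extension is fibered if and only if $\sqrt{\p S}$ is a $\psi$-ideal for every center $\p$.
\item $S/R$ is tamely ramified over a center $\p$ if and only if $\p^{\Tr}\subset\q$ for every $\q$ over $\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\psi$ extends $\phi$, centers contract to centers. Thus (a) follows from Lemma~\ref{lem.standard}(a). For (b), $\p^{\Tr}$ is a $\psi$-ideal containing $\p S$. It is radical by Lemma~\ref{lem.standard}(b), so it contains $\sqrt{\p S}$. The stated condition is the opposite inclusion.
\end{proof}

In low height, tameness can be obtained without test ideals.

\begin{lemma}[Height at most one]\label{lem.heightone}
If $\p\in\Spec R$ has height at most $1$ and $\sqrt{\p S}$ is a $\psi$-ideal, then $\p^{\Tr}\subset\q$ for every $\q$ over $\p$.
\end{lemma}

\begin{proof}
If $\p=0$, then $\p^{\Tr}=0$ because $\Tr\neq0$. Otherwise $A\coloneqq R_\p$ is a discrete valuation ring, and $B\coloneqq S_\p$ is a semilocal Dedekind domain, hence a principal ideal domain. Put $\fj\coloneqq\sqrt{\p S}\,B$. Then $\phi(A)=A$ and $\psi(\fj)\subset\fj$. Consider the nonzero $B$-module
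\[
J\coloneqq\{x\in L\mid\Tr(xB)\subset\p A\}\supset\p^{\Tr}.
\]
The trace form embeds $J$ in $\Hom_A(B,A)$, so $J$ is a fractional ideal. We may therefore write $J=g\fj$ with $g\in L^\times$. By Lemma~\ref{lem.trace},
\[
\phi\big(\Tr(g^q\fj)\big)=\Tr\big(g\psi(\fj)\big)\subset\Tr(J)\subset\p A.
\]
Since $\phi(A)=A$, the $A$-module $\Tr(g^q\fj)\subset K$ does not contain $A$. As $A$ is a valuation ring, this module then lies in $\p A$. In other words, $g^q\fj\subset J=g\fj$. Hence $g^{q-1}\in B$, and so $g\in B$. We conclude that $\p^{\Tr}\subset\fj\cap S\subset\q$.
\end{proof}

\begin{corollary}[Main Theorem, the equivalences]\label{cor.main}
Conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of the Main Theorem are equivalent.
\end{corollary}

\begin{proof}
Assume (a). For each center $\p$, the ideal $\sqrt{\p S}=\p^{\Tr}$ is a $\psi$-ideal, so the extension is fibered. Moreover $\p^{\Tr}\subset\q$ for each $\q$ over $\p$, so \eqref{eq.rule} gives (b). Clearly (b) implies (c).

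Assume (c), and let $\q$ lie over a center $\p$. Then $\q$ is a center of the same height as $\p$. We have $\p^{\Tr}\subset\q$, by \eqref{eq.rule} if that height is at least $2$ and by Lemma~\ref{lem.heightone} otherwise. Lemma~\ref{lem.restate}(b) gives (a).
\end{proof}

\begin{corollary}[Main Theorem, the trace]\label{cor.galois}
If $S/R$ is tamely ramified over every center, then $\Tr(S)=R$. If $L/K$ is Galois and $\Tr(S)=R$, then $S/R$ is tamely ramified over every $\p\in\Spec R$.
\end{corollary}

\begin{proof}
If the $\phi$-ideal $\Tr(S)$ is proper, any of its minimal primes $\p$ is a center with $\p^{\Tr}=S\neq\sqrt{\p S}$. This proves the first statement.

For the second, let $G=\Gal(L/K)$ and let $\fb$ be either $\p^{\Tr}$ or $\sqrt{\p S}$. Then $\fb$ is $G$-stable and $\fb\cap R=\p$; for $\p^{\Tr}$ this uses $\Tr(rS)=rR$ for $r\in R$. So, for $s\in\fb$, the non-leading coefficients of $\prod_{\sigma\in G}(X-\sigma(s))$ lie in $\fb\cap K=\p$. Hence $\Tr(s)\in\p$ and $s^{|G|}\in\p S$. This shows that $\fb\subset\p^{\Tr}\cap\sqrt{\p S}$ for both choices of $\fb$, so the two choices coincide.
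\end{proof}

The proof of the Main Theorem is now complete.

\subsection{Fibered extensions, revisited}\label{subsec.fibered}
In \cite[Theorem A]{CF}, fibered extensions are described in five equivalent ways, and we have used one of them. So as not to depend on that result, we verify the equivalence. For a prime $\p$, let $\beta_\p$ be the largest compatible ideal contained in $\p$. It is prime, because one of its minimal primes lies in $\p$ and is compatible.

\begin{proposition}[{\cite[Theorem A]{CF}}]
In Setting~\ref{set.normal}, the following are equivalent:
\begin{enumerate}
\item The extension is fibered.
\item $\sqrt{\fa S}$ is a $\psi$-ideal for every $\phi$-ideal $\fa$. That is, $f$ is continuous for the topologies whose closed sets are cut out by compatible ideals.
\item $\beta_\q\cap R=\beta_{\q\cap R}$ for all $\q\in\Spec S$.
\item $f^{-1}\{\beta_\p\}=\{\beta_\q\mid f(\q)=\p\}$ for all $\p\in\Spec R$.
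\item $\sqrt{\beta_\p S}=\bigcap_{f(\q)=\p}\beta_\q$ for all $\p\in\Spec R$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a)$\Rightarrow$(b), apply Lemma~\ref{lem.restate}(a) to the minimal primes of $\fa$ and intersect.

For (b)$\Rightarrow$(c), put $\p=\q\cap R$. The $\psi$-ideal $\sqrt{\beta_\p S}$ lies in $\q$, hence in $\beta_\q$. The $\phi$-ideal $\beta_\q\cap R$ lies in $\p$, hence in $\beta_\p$.

For (c)$\Rightarrow$(d), the inclusion $\supset$ is immediate. If $\q'$ lies over $\beta_\p$, going-up gives $\q\supset\q'$ over $\p$. The primes $\q'\supset\beta_{\q'}\subset\beta_\q$ all lie over $\beta_\p$ by (c), so they coincide by incomparability.

Intersecting the primes in (d) gives (e). Finally, (e) applied to a center $\p=\beta_\p$ shows that $\sqrt{\p S}$ is a $\psi$-ideal, which gives (a).
\end{proof}

\section{General Transpositions}\label{sec.general}

Proposition~\ref{prop.key} also gives the general form of the theorem, in which the rings need not be normal or reduced and $\phi$ need not be surjective. We first spell out \cite[Definition 6.5]{CF} in terms of ideals.

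\begin{definition}
A transposition is \emph{fibered} if:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\sqrt{\fa S}$ is a $\psi$-ideal for every $\phi$-ideal $\fa$;
\item $\p^T$ is radical for every prime $\phi$-ideal $\p$;
\item a prime $\q$ lying over a prime $\phi$-ideal $\p$ is a center if and only if $\p$ is.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (F1) is the continuity condition of \cite{CF}. By incomparability, a prime $\q$ over $\p$ is minimal over $\p S$. So (F1) makes it a $\psi$-ideal whenever $\p$ is a $\phi$-ideal, and then $\psi$ acts factor by factor on the reduced fiber $\prod_\q\kappa(\q)$. Condition (F3) says that this action is surjective when $\p$ is a center and zero otherwise, which is how \cite{CF} states it.
\end{remark}

\begin{theorem}[{General version, \cite[Corollary 6.14]{CF}}]\label{thm.general}
For a transposition, consider the statements:
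\begin{enumerate}
\item $S/R$ is tamely $T$-ramified over every prime $\phi$-ideal.
\item The transposition is fibered, and $T(\tau_\q)=\tau_\p$ whenever $\q$ lies over a center $\p$.
\item $S/R$ is tamely $T$-ramified over every center.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}, and \textup{(b)} implies that, for every center $\p$,
\begin{equation}\label{eq.sandwich}
\sqrt{\p S}\subset\p^T\subset\bigcap_{\q\text{ over }\p}\q.
\end{equation}
Suppose that, for every center $\p$, the minimal primes of $\p S$ lie over $\p$. Then \textup{(b)} implies \textup{(c)}, and all three statements are equivalent if $\phi$ is surjective.
\end{theorem}

\begin{proof}
Assume (a). For every prime $\phi$-ideal $\p$, the ideal $\p^T=\sqrt{\p S}$ is a radical $\psi$-ideal. This gives (F2). Intersecting over the minimal primes of $\fa$ gives (F1).

For (F3) we adapt a computation from the proof of \cite[Proposition 6.12]{CF}. A prime $\q$ over $\p$ is minimal over $\p^T$, so it is a $\psi$-ideal and $\q=\p^T:s$ for some $s\notin\p^T$. As $\p^T$ is radical, $s^q\notin\p^T$, so the ideal $T(s^qS)$ contains some $c\notin\p$. We have
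\[
c\,\phi(R)=\phi(c^qR)\subset\phi\big(T(s^qS)\big)\subset\phi(R)
\qquad\text{and}\qquad
\phi\big(T(s^qS)\big)=T\big(s\psi(S)\big).
\]
Therefore
\[
\phi(R)\subset\p\iff T\big(s\psi(S)\big)\subset\p\iff\psi(S)\subset\p^T:s=\q,
\]
which is (F3). The equality of test ideals now follows from \eqref{eq.rule}.

Assume (b). The first inclusion in \eqref{eq.sandwich} follows from (F2), and the second from (F3) and \eqref{eq.rule}. The outer terms agree if the minimal primes of $\p S$ lie over $\p$, and this gives (c). If $\phi$ is surjective, (a) and (c) are the same statement.
\end{proof}

The outer terms of \eqref{eq.sandwich} always agree after localizing at $\p$, and they agree as they stand under going-down. Without the hypothesis on minimal primes, (b) does not imply (c).

\begin{example}\label{ex.goingdown}
Let $R=\F_p[x]$ and $q=p$. Define $\phi$ by $\phi(x^{p-1})=1$ and $\phi(x^i)=0$ for $0\leq i<p-1$. If $h\neq0$ has degree $d<p^n$, then $\phi^n(x^{p^n-1-d}h)$ is its leading coefficient. So the only $\phi$-ideals are $0$ and $R$.

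Let $S=R\times R/(x)$, let $\psi=\phi\times\mathrm{id}$, and let $T$ be the first projection. This is a transposition, with $R\to S$ injective and $T$ surjective. The only prime over $0$ is $\q=0\times\F_p$. It is a center, it equals $0^T$, and $\tau_\q=R\times0$ has image $R=\tau_0$ under $T$. Thus (b) holds. However, $0^T=\q\neq0=\sqrt{0\cdot S}$, so (c) fails.
\end{example}

\end{document}
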